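\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sj}{\mathsf j}
\newcommand{\sn}{\mathsf n}
\newcommand{\sK}{\mathsf K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}
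\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{A characterization of the essential spectra of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed sets are essential spectra of half-line Dirac operators with uniformly locally square-integrable data. Eichinger, Gwaltney, and Luki\'c proved that the Martin function of such a set has a two-term expansion at infinity. We prove the converse, with no further assumption on the set. We also show that the expansion is equivalent to the convergence of a sum over the dyadic intervals in which the set has small capacity. The second coefficient of the expansion is comparable to this sum, and to the smallest possible uniform bound on the mean square of the data. The necessity of the expansion, and the universal inequality for its coefficient, are extended to data with no uniform bound.
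\end{abstract}

\maketitle

\section{Introduction}

We consider half-line Dirac operators in the Zakharov--Shabat form
\[
\Lambda_\varphi=\begin{pmatrix} i&0\\0&-i\end{pmatrix}\frac{d}{dx}+\begin{pmatrix}0&\varphi\\ \bar\varphi&0\end{pmatrix}
\]
on $L^2([0,\infty),\C^2)$, with the boundary condition $f_1(0)=f_2(0)$. They are limit point at $+\infty$ for every $\varphi\in L^2_\loc([0,\infty))$. Our aim is to describe all sets which occur as $\sigma_\ess(\Lambda_\varphi)$ for data with
\begin{equation}\label{unif}
\tn{\varphi}^2:=\sup_x\int_x^{x+1}|\varphi(t)|^2\,dt<\infty .
\end{equation}

A necessary condition was found by Eichinger, Gwaltney, and Luki\'c \cite{EGL}, following work on Schr\"odinger operators \cite{EL}. Let $M_\E$ be the symmetric Martin function at $\infty$ for a closed nonpolar set $\E\subset\R$. It is positive and harmonic on $\C\setminus\E$, bounded on bounded sets, zero quasi-everywhere on $\E$, and invariant under conjugation; by convention $M_\R=|\Im z|$. According to \cite[Theorem 1.1]{EGL}, if \eqref{unif} holds and $\E=\sigma_\ess(\Lambda_\varphi)$, then $\E$ is nonpolar and $M_\E$ can be normalized so that
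\begin{equation}\label{twoterm}
M_\E(z)=\Im\Big(z-\frac{b_\E}{2z}\Big)+o\Big(\frac1{|z|}\Big)
\end{equation}
as $z\to\infty$ nontangentially in $\C_+$, with $0\le b_\E<\infty$. We put $b_\E=\infty$ for every closed set which has no such expansion.

We prove that \eqref{twoterm} is the only restriction on the essential spectrum, and we give it a geometric form. Call a closed dyadic interval $I$ \emph{thin} if the logarithmic capacity of $\E\cap I$ is less than half that of $I$, that is, $\capa(\E\cap I)<|I|/8$. Define
\[
S_\E=\sum_{I\text{ thin}}|I|^2 .
\]

\begin{theorem}\label{thmmain}
For any closed set $\E\subset\R$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\E=\sigma_\ess(\Lambda_\varphi)$ for some $\varphi$ which obeys \eqref{unif};
\item $\E=\sigma_\ess(\Lambda_\varphi)$ for some $\varphi\in L^2_\loc([0,\infty))$ with $\liminf_{x\to\infty}\frac1x\int_0^x|\varphi|^2<\infty$;
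\item the Martin function of $\E$ has the expansion \eqref{twoterm};
\item $S_\E<\infty$.
\end{enumerate}
\end{theorem}

The implication (i)$\implies$(iii) is the theorem of \cite{EGL}. The main new assertion is its converse. Condition (iv) forces the gap lengths to be square summable, but it is stronger, since it fails for every polar set.

Both directions are quantitative. Under \eqref{unif}, the bound $b_\E\le\liminf\frac1x\int_0^x|\varphi|^2$ is \cite[Theorem 1.3]{EGL}. It holds without \eqref{unif}, and with arbitrary long intervals $J\subset[0,\infty)$:

\begin{theorem}\label{thmdirect}
For every $\varphi\in L^2_\loc([0,\infty))$ and $\E=\sigma_\ess(\Lambda_\varphi)$,
\begin{equation}\label{direct}
b_\E\le\liminf_{|J|\to\infty}\frac1{|J|}\int_J|\varphi(t)|^2\,dt .
\end{equation}
\end{theorem}

For every set, \eqref{direct} can be reversed up to an absolute factor, uniformly in $J$:

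\begin{theorem}\label{thminverse}
There is an absolute constant $C$ such that $C^{-1}S_\E\le b_\E\le CS_\E$ for all closed $\E\subset\R$. If $0<b_\E<\infty$, there exists $\varphi$ such that $\sigma_\ess(\Lambda_\varphi)=\E$ and
\begin{equation}\label{inverse}
\frac1{|J|}\int_J|\varphi(t)|^2\,dt\le Cb_\E\qquad\text{for every interval $J$ with }|J|\ge b_\E^{-1/2}.
\end{equation}
\end{theorem}

We do not determine the best constant in \eqref{inverse}, and we do not claim that these operators are regular in the sense of \cite{EGL}. We also leave open whether $\varphi$ can always be chosen bounded.

Dirac operators with prescribed spectrum are known for special classes of sets. These include finite gap sets (see \cite{RZ}), periodic spectra (see \cite{GK}), and Dirichlet-regular Widom sets which satisfy the direct Cauchy theorem and have finite total gap length \cite{BLY}. Spectra of zero Hausdorff dimension occur by \cite{EFGL}, but they are not prescribed there. Capacity criteria for the leading term of \eqref{twoterm} go back to Carleson and Totik \cite{CT}. The comparison of $b_\E$ with $S_\E$ resembles the geometric description of half-plane capacity in \cite{LLN}.

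The main difficulty is the uniformity in \eqref{inverse}. Heuristically, gaps of lengths $2\gamma_n$ at points $\lambda_n$ are opened by data $\sum\gamma_ne^{i\theta_n-2i\lambda_nx}$. The mean square of this sum is $\sum\gamma_n^2$, but its local $L^2$ norm can be much larger at places where the phases align. Such places must be excluded on the whole half-line, while the spectrum stays inside a set which may have measure zero.

We do this for orthogonal polynomials on the unit circle and then take a scaling limit. The spectral measure is placed on separated clusters in $\E$. The density of states gives the clusters dyadic masses, so that the phases belonging to each scale are periodic, with controlled periods. Inside a cluster we use a limit-periodic sequence of points, in the spirit of P\"oschel's distal sequences \cite{Po}. The clusters are then shifted independently at random, and a concentration inequality rules out alignment at all places at once.

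Section~\ref{secdirac} reduces the construction to the circle. Section~\ref{secmartin} proves Theorem~\ref{thmdirect} and the bound $S_\E\le Cb_\E$. Section~\ref{secclusters} builds the clusters, Sections~\ref{secop} and \ref{seccompare} estimate the orthogonal polynomials, and Section~\ref{secrandom} completes the proofs. Throughout, $C$ and $c$ are positive constants which may change from line to line. They are absolute unless stated otherwise, as are the constants implicit in $\asymp$ and $O(\cdot)$.

\section{Dirac operators}\label{secdirac}

Write $\Lambda_\varphi=-i\sj\partial_x+\Phi$ with $\sj=\diag(-1,1)$. An eigensolution at $z$ solves $V'=i\sj(z-\Phi)V$. Eigensolutions are always assumed nonzero, and they obey
\begin{equation}\label{gronwall}
\big|\partial_x\log\|V\|\big|\le|\Im z|+|\varphi| .
\end{equation}
Let $\mathcal X$ be the set of $\psi:\R\to\C$ with $\tn\psi$ at most a fixed large constant. With the weak $L^2_\loc$ topology, it is a compact metrizable space. By the Arzel\`a--Ascoli theorem, eigensolutions depend continuously on $\psi\in\mathcal X$, uniformly on compact sets. Half-line data are extended by zero. The first lemma adapts the right limit method of Last and Simon \cite{LS}.

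\begin{lemma}\label{lemlimits}
Let $\lambda\in\R$ and $\psi_n\in\mathcal X$.
\begin{enumerate}[(a)]
\item Suppose $\psi_n\to\psi$ and $\psi$ has a bounded eigensolution at $\lambda$. For each $\delta>0$ there is a compact interval which, for all large $n$, supports a nonzero $f\in H^1$ with $\|(\Lambda_{\psi_n}-\lambda)f\|\le\delta\|f\|$.
\item Suppose $f_n\in H^1$ are nonzero and compactly supported, and $\|(\Lambda_{\psi_n}-\lambda)f_n\|=o(\|f_n\|)$. Then there are $x_n\in\supp f_n$ such that a subsequential limit of $\psi_n(\cdot+x_n)$ has a bounded eigensolution at $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiply the approximating eigensolutions by $\chi(x)=(1-|x|/L)_+$ with $L$ large, and note that $\|\chi'\|_2^2=2/L$.

(b) Let $g_n=(\Lambda_{\psi_n}-\lambda)f_n$, and choose $0<\delta_n\to0$ with $\|g_n\|\le\delta_n\|f_n\|$. For $e_a(x)=e^{-\delta_n|x-a|}$ we have $\int\|e_ag_n\|^2da\le\delta_n\|f_n\|^2$. Thus $\|e_ag_n\|^2\le\delta_n\|f_n(a)\|^2\neq0$ for some $a$. Normalize $e_af_n$ to have supremum norm $1$, attained at $x_n$. Its image under $\Lambda_{\psi_n}-\lambda$ tends to zero in the norm $\tn\cdot$, so the Arzel\`a--Ascoli theorem applies to its translate by $x_n$.
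\end{proof}

Fix a closed set $\E$, and let $\cA$ be the set of $\psi\in\mathcal X$ for which the whole-line operator has spectrum in $\E$. Lemma~\ref{lemlimits} and Weyl's criterion have three consequences. First, $\psi\in\cA$ if and only if no limit of translates of $\psi$ has a bounded eigensolution at a point of $\R\setminus\E$. Second, $\cA$ is closed. Third, for half-line data $\varphi\in\mathcal X$, we have $\sigma_\ess(\Lambda_\varphi)\subset\E$ if and only if all right limits of $\varphi$, meaning limit points of $\varphi(\cdot+x)$ as $x\to+\infty$, lie in $\cA$.

Next we show that the essential spectrum can always be enlarged. We use Darboux transformations; for real parameters, this is the double commutation method \cite{Te}.

\begin{proposition}\label{propenlarge}
If $\tn\varphi\le2$ and $\sigma_\ess(\Lambda_\varphi)\subset\E$, there is $\tilde\varphi$ with $\tn{\tilde\varphi}\le C$ and $\sigma_\ess(\Lambda_{\tilde\varphi})=\E$.
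\end{proposition}

\begin{proof}
Fix $\lambda\in\E\setminus\sigma_\ess(\Lambda_\varphi)$. Let $U(x,z)=(u_1,u_2)^t$ be the eigensolution with $U(0,z)=(1,\pm1)^t$, where the sign is chosen so that $U(\cdot,\lambda)\notin L^2$. For $y,a\ge0$ with $ya=0$, put $z=\lambda+iy$ and
\[
\Theta=a+\int_0^x\|U(t,z)\|^2dt,\qquad P=\frac{UU^*\sj}{\Theta},\qquad \varphi_{y,a}=\varphi+\frac{2iu_1\bar u_2}{\Theta}.
\]
We use these data only for $x\ge1$. Since $|u_1|^2-|u_2|^2=2y\Theta$, we have
\[
P^2=-2yP,\qquad P'=i\sj(z-\Phi)P-iP\sj(\bar z-\Phi)-P\sj P .
\]
By substitution, the matrix $(\lambda'-\bar z)I+iP$ maps eigensolutions of $\varphi$ at $\lambda'$ to eigensolutions of $\varphi_{y,a}$ at $\lambda'$. Its determinant is $(\lambda'-z)(\lambda'-\bar z)$. By \eqref{gronwall}, $\|P\|=\Theta'/\Theta\le Ce^{2y}$. Also, $U/\Theta$ is an eigensolution of $\varphi_{0,a}$ at $\lambda$.

\emph{A uniform bound.} For $y>0$, the function $s=u_2/u_1$ obeys $|s|\le1$ and
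\begin{equation}\label{riccati}
s'=2izs-i\bar\varphi-i\varphi s^2,\qquad \varphi_{y,0}=\varphi+\frac{4iy\bar s}{1-|s|^2}.
\end{equation}
Hence $|s(x)|\le e^{-2yx}+2\int_0^xe^{-2y(x-t)}|\varphi(t)|dt$. For $y\ge1$ this gives $|s|\le Cy^{-1/2}$ and $\tn{ys}\le C$ on $[1,\infty)$. Using the bound on $P$ for bounded $y$, we get $\tn{\varphi_{y,a}}\le C$ for all $y,a$.

\emph{A path back to $\varphi$.} Let $|f|_w=\limsup_{x\to\infty}\sup_{0\le h\le1}|\int_x^{x+h}f|$. We claim that $y\mapsto\varphi_{y,0}$ is continuous in this seminorm on $[0,\infty]$, with the value $-\varphi$ at $\infty$. Constants in this paragraph may depend on $\varphi$ and $\lambda$. As $y\to\infty$, $s\to0$ uniformly, so \eqref{riccati} gives $|2ys+i\bar\varphi|_w\to0$ and then $|\varphi_{y,0}+\varphi|_w\to0$. For $0<y<\infty$, use the Schwarz lemma for $s(x,\cdot)$ and the bound $1-|s|^2\ge cye^{-2y}$. Finally, $\lambda$ is in the resolvent set for the boundary condition of $U$. Apply the resolvent bound to $\chi U$, where $\chi(t)=e^{\delta(x-t)}$ for $t\le x$ and $\chi$ decreases linearly to zero on $[x,x+1]$. For small $\delta$ and $y$, this gives
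\[
\int_0^xe^{2\delta(x-t)}\|U(t,z)\|^2dt\le C\|U(x,z)\|^2 .
\]
Integrating the derivative of the Wronskian, we obtain
\[
|\det(U(x,z),U(x,\lambda))|\le Cy\|U(x,z)\|\|U(x,\lambda)\| .
\]
Thus the two solutions, suitably normalized at $x$, are $O(y)$-close at bounded distances from $x$. The previous estimate controls the rest of the integral defining $\Theta$. So $\varphi_{y,0}\to\varphi_{0,0}$ uniformly as $y\to0$, which proves the claim. We continue the path from $-\varphi$ to $\varphi$ through the data $e^{i\vartheta}\varphi$.

\emph{Right limits.} Fix $y_0<\infty$, and consider the family of all $\varphi_{y,a}$ with $y\le y_0$ and all $e^{i\vartheta}\varphi$. Suppose that a limit of translates of its members by $x_n\to\infty$ has a bounded eigensolution at $\lambda'\in\R\setminus\E$. The Darboux matrices at $\lambda'$ and their inverses are uniformly bounded, so a right limit of $\varphi$ also has one, which is impossible. Hence the distance from $\psi(\cdot+x)$ to $\cA$ tends to zero as $x\to\infty$, uniformly over $\psi$ in the family.

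\emph{Concatenation.} Choose $\lambda_k\in\E$ whose set of limit points is $\E$. We build $\tilde\varphi$ in stages, each of which begins and ends with $\tilde\varphi=\varphi$. If $\lambda_k\in\sigma_\ess(\Lambda_\varphi)$, stage $k$ keeps $\varphi$ long enough to support an approximate eigenfunction at $\lambda_k$ with error $1/k$. Otherwise take $\lambda=\lambda_k$, and switch successively through $\varphi$, $\varphi_{0,a}$, $\varphi_{0,0}$, and finitely many points of the path, at $|\cdot|_w$-distances at most $1/k$, ending at $\varphi$.

The first switch is placed so far out that the distance to $\cA$ discussed above is at most $1/k$, for every $a$. Then $a$ is chosen large, and then the remaining switches are chosen in turn, at least $2k$ apart. Note that $\varphi_{0,a}-\varphi\to0$ locally uniformly as $a\to\infty$, and that $\varphi_{0,a}-\varphi_{0,0}\to0$ as $x\to\infty$. We can therefore arrange that, within distance $k$ of each switch, the integrals of the two pieces over intervals of length at most $1$ differ by at most $2/k$. Since $\|U/\Theta\|^2=-(1/\Theta)'$, we can also arrange that a cutoff of $U/\Theta$ is an approximate eigenfunction at $\lambda_k$ with error $1/k$, supported where $\tilde\varphi=\varphi_{0,a}$.

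All right limits of $\tilde\varphi$ lie in $\cA$, so $\sigma_\ess(\Lambda_{\tilde\varphi})\subset\E$. The approximate eigenfunctions give the opposite inclusion.
\end{proof}

For a finite measure on $\partial\D$, let $\phi_d=\kappa_dz^d+\dots$ be the orthonormal polynomials, $\phi_d^*$ the reversed polynomials, and $\alpha_d$ the Verblunsky coefficients \cite{Si}. Thus
\begin{equation}\label{szego}
\binom{\phi_{d+1}}{\phi^*_{d+1}}=A(\alpha_d,z)\binom{\phi_d}{\phi_d^*},\qquad A(\alpha,z)=\frac1{\sqrt{1-|\alpha|^2}}\begin{pmatrix}z&-\bar\alpha\\-\alpha z&1\end{pmatrix}.
\end{equation}
We only use degrees smaller than the cardinality of the support.

\begin{lemma}\label{lemscaling}
Suppose that for infinitely many integers $\ell$ there are a measure on $\{e^{i\pi\lambda/\ell}:\lambda\in\E\cap[-\ell,\ell]\}$ and an integer $d$ such that
\begin{equation}\label{blocks}
\sum_{j=d+k\ell}^{d+(k+1)\ell-1}|\alpha_j|^2\le\frac1\ell,\qquad k=0,\dots,\ell .
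\end{equation}
Then there is $\varphi$ with $\tn\varphi\le2$ and $\sigma_\ess(\Lambda_\varphi)\subset\E$.
\end{lemma}

\begin{proof}
Put $h=\pi/(2\ell)$. Let $\varphi_\ell=i\alpha_{d+j}/h$ on $[jh,(j+1)h)$ for $0\le j<\ell^2$, and $\varphi_\ell=0$ elsewhere. Then $\tn{\varphi_\ell}\le2$. Let $\varphi$ be a weak limit point.

For real $\lambda$ and $z=e^{2ih\lambda}$, continuous arguments $\theta_j(\lambda)$ of $\phi_j/\phi_j^*$ can be chosen so that
\[
\theta_{j+1}-\theta_j=2h\lambda-2\arg(1-\alpha_jze^{i\theta_j})=2h\lambda+2\Im(\alpha_je^{i\theta_j})+O(|\alpha_j|^2+h|\lambda\alpha_j|)
\]
in the range of \eqref{blocks}. Let $[\lambda_1,\lambda_2]$ be disjoint from $\E$. For large $\ell$, the corresponding arc is disjoint from the support of the measure. For $|\eta|=1$, the polynomial $f=\phi_j-\eta\phi_j^*$ cannot have two zeros $z_1,z_2$ on this arc. Indeed, $f$ is orthogonal to $z,\dots,z^{j-1}$, so $|f|^2z/((z-z_1)(z-z_2))$ would have integral zero, although its argument is constant off the arc. Therefore $|\theta_j(\lambda_2)-\theta_j(\lambda_1)|\le2\pi$.

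Along a subsequence, and after subtracting common multiples of $2\pi$, the functions $\theta_{d+\lfloor x/h\rfloor}(\lambda)$ for $\lambda=\lambda_1,\lambda_2$ converge locally uniformly to solutions of $\theta'=2\lambda-2\Re(\varphi e^{i\theta})$. This is the Pr\"ufer equation for $e^{i\theta}=v_2/v_1$, where $(v_1,v_2)^t$ is an eigensolution. Its flow preserves order and commutes with translation by $2\pi$. Hence the two solutions with $\theta(0)=0$ differ by at most $6\pi$ for all $x$. The Dirichlet problem on $[0,x]$ thus has at most four eigenvalues in $[\lambda_1,\lambda_2]$. Its spectral measure converges vaguely to that of $\Lambda_\varphi$ as $x\to\infty$, so $(\lambda_1,\lambda_2)$ contains no essential spectrum.
\end{proof}

\section{The Martin function}\label{secmartin}

If $b_\E<\infty$, the Herglotz representation gives a positive measure $\sigma$ on $\R$ such that
\begin{equation}\label{herglotz}
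M_\E(x+iy)=|y|+|y|f_\sigma(x,y),\qquad f_\sigma(x,y)=\int\frac{d\sigma(t)}{(x-t)^2+y^2},\qquad\sigma(\R)=\frac{b_\E}2 .
\end{equation}
The function $M_\E$ extends subharmonically to $\C$, and $\rho_\E=\frac1{2\pi}\Delta M_\E$ is supported on $\E$.

\begin{proof}[Proof of Theorem~\ref{thmdirect}]
Assume that $\E\ne\R$ and that the right side of \eqref{direct} is a finite number $b$. Choose a sequence of intervals $J$ which realizes it. Extend $\varphi|_J$ periodically, and let $\E_J$ be the periodic spectrum. Then $b_{\E_J}=|J|^{-1}\int_J|\varphi|^2$, and $\rho_{\E_J}$ is the density of states; see Theorem 1.15 and the remarks after Corollary 1.13 in \cite{EGL}. By Floquet theory \cite{GK}, each band has mass $1/|J|$, and the closure of each gap, possibly collapsed, contains an eigenvalue of the Dirichlet problem on $J$.

Let $K=[\lambda-\delta,\lambda+\delta]$ be disjoint from $\E$, and let $k<\infty$ be the rank of $\chi_K(\Lambda_\varphi)$. Consider the span of the Dirichlet eigenfunctions on $J$ with eigenvalues in $K$. The functions in it which vanish at both endpoints form a subspace of codimension at most $2$. Extended by zero, they obey $\|(\Lambda_\varphi-\lambda)f\|\le\delta\|f\|$. So this subspace has dimension at most $k$, and $\rho_{\E_J}(K)\le(k+4)/|J|\to0$.

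By \eqref{herglotz}, the functions $M_{\E_J}$ are bounded in $L^1_\loc(\C)$. A subsequence converges to a symmetric subharmonic function $h\ge|\Im z|$ which is harmonic off $\E$ and obeys $h(iy)\le y+b/(2y)$ for $y>0$. A positive harmonic function on the complement of a real half-line is $O(\sqrt y)$ at $iy$, so $\E$ is unbounded in both directions. By \cite[Lemma 3.3]{EGL}, the existence of a symmetric positive harmonic function $h$ on $\C\setminus\E$ with $h(iy)\sim y$ implies that $M_\E$ exists, can be normalized by $M_\E(iy)\sim y$, and then obeys $M_\E\le h$. The Herglotz measure of $M_\E$ therefore has mass at most $b/2$ in the normalization of \eqref{herglotz}. This gives \eqref{twoterm} with $b_\E\le b$.
\end{proof}

\begin{lemma}\label{lemarea}
For every finite positive measure $\sigma$ on $\R$, the set $\{(x,y):y>0,\ f_\sigma(x,y)>1\}$ has area at most $C\sigma(\R)$.
\end{lemma}

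\begin{proof}
The function $f_\sigma(x,|\xi|)$ on $\R\times\R^3$ is the Newtonian potential of $\sigma$. Its truncation $F=\min(f_\sigma,1)$ is the potential of a measure of mass at most $\sigma(\R)$, so $\int|\nabla F|^2\le C\sigma(\R)$. Hardy's inequality in $\R^3$ gives
\[
4\pi\iint_{y>0}\min(f_\sigma,1)^2\,dx\,dy=\int\frac{F^2}{|\xi|^2}\le4\int|\nabla F|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemSb}
$S_\E\le Cb_\E$.
\end{lemma}

\begin{proof}
Assume $b_\E<\infty$, and put $m=M_\E-|\Im z|\ge0$. We claim that $m(x_I+i|I|/2)\ge c|I|$ if $I$ is thin, where $x_I$ is its center. After an affine change of variable, $I=[-1,1]$. Suppose $m(i)\le\delta\le1$. Then $m$ has $L^1$ norm $O(\delta)$ on $\{|z|<4\}$ by \eqref{herglotz}, and $m\le C$ on $\D$ because $M_\E$ is subharmonic.

Since $\frac12\int_I\log|x-t|dt\ge-1$ on $I$, we can fix $0\le\chi\in C_c^\infty(\D)$ with $\frac1\pi\int_\R\chi=1$ and $\frac1\pi\int_\R\chi(t)\log|x-t|dt\ge-1.1$ on $I$. We have $\rho_\E-dt/\pi=\frac1{2\pi}\Delta m$. Green's formula gives $\int\chi\,d\rho_\E=1+O(\delta)$ and, for $x\in I$,
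\[
\int\chi(t)\log|x-t|\,d\rho_\E(t)\ge-1.1+\chi(x)m(x)-C\int_\D\frac{m(\zeta)}{|x-\zeta|}\,d^2\zeta\ge-1.1-C\sqrt\delta .
\]
For small $\delta$ this implies $\capa(\E\cap I)\ge e^{-1.3}>1/4$, so $I$ is not thin. The claim follows.

By Harnack's inequality, $f_\sigma\ge c$ on $I\times(|I|/2,|I|)$ for every thin $I$. These rectangles have disjoint interiors, so Lemma~\ref{lemarea} completes the proof.
\end{proof}

\section{Clusters}\label{secclusters}

Let $\T=\R/2\pi\Z$, with distance denoted by $|s-t|$. Capacities of subsets of short arcs are computed after lifting to $\R$. The remaining sections prove the following statement.

\begin{proposition}\label{propcircle}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $\ell\ge16$ be a power of $2$, let $\sF\subset\T$ be closed, and let $\sigma$ be a positive measure with $0<\sigma(\T)\le\epsilon_0\ell^{-2}$. Assume that
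\begin{equation}\label{thick}
\capa(\sF\cap J)\ge|J|/32\quad\text{for every closed arc $J$ with $|J|\le1$ and $\sigma(J)\le|J|^2/16$.}
\end{equation}
Then \eqref{blocks} holds for some measure on $e^{i\sF}$ and some $d$.
\end{proposition}

We begin with the sequence used inside one cluster. It is a van der Corput sequence with scrambled digits, as in \cite{Ow}, where the scrambling is constrained to keep the points apart.

\begin{lemma}\label{lemseq}
Let $K\subset[0,1]$ be compact with $\capa K\ge1/32$. There are a probability measure $\nu$ on $K$ and points $t_0,t_1,\ldots\in K$ such that, for all integers $p\ge0$, $m\ge1$ and all finite intervals $J$ of nonnegative integers:
\begin{enumerate}[(a)]
\item $|t_j-t_k|\le2^{-p}$ if $8^p$ divides $j-k$;
\item $\prod_{k\in J\setminus\{j\}}|t_j-t_k|\ge e^{-C(\#J-1)}$ for $j\in J$;
\item $\big|\sum_{j\in J}\big(t_j^m-\int t^md\nu\big)\big|\le Cm^22^{-p/4}$ if $8^p$ divides $\#J$.
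\end{enumerate}
\end{lemma}

\begin{proof}
The equilibrium measure $\nu_0$ of $K$ obeys $\int\log\frac1{|s-t|}d\nu_0(t)\le\log32$ for all $s$. Run through the dyadic subintervals of $[0,1]$, visiting each infinitely often. Delete the mass of an interval of length $2^{-p}$ whenever that mass is less than $4^{-p-1}$. The total loss is at most $1/2$. The resulting measure $\nu_1\le\nu_0$ gives each such interval either mass zero or mass at least $4^{-p-1}$.

Define $\nu$ from the top down, starting with $\nu([0,1])=1$. Split the mass of an interval of length $2^{-p}$ between its halves in proportion to $\nu_1$. Round the smaller share down to a multiple of $8^{-p-1}$, and give the rest to the other half. The ratio of $\nu$ to $\nu_1$ grows by at most $8^{-p-1}4^{p+2}$ in this step. Thus $\nu\le6\nu_0$, and dyadic intervals of length $2^{-p}$ have masses in $8^{-p}\Z$.

Let $Q$ be the quantile function of $\nu$. A \emph{cell} of level $p$ is an interval $\omega=(k8^{-p},(k+1)8^{-p})\subset[0,1]$. The set $K_\omega=\overline{Q(\omega)}\subset K$ has diameter at most $2^{-p}$. At each level, these diameters have sum at most $1$. We will assign labels $c(\omega)\in\Z/8\Z$ so that
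\begin{equation}\label{labels}
c(\omega')-c(\omega)\notin\{0,1,2\}\quad\text{if $\omega'$ is the right neighbor of $\omega$.}
\end{equation}
Number the children of each cell by $0,\dots,7$ from the left. For $j=\sum j_p8^p$ in base $8$, let $\omega_0(j)=(0,1)$, and let $\omega_{p+1}(j)$ be the child of $\omega_p(j)$ with number $j_p+c(\omega_p(j))\bmod8$. Then $\omega_p$ is a bijection from residues modulo $8^p$ to cells of level $p$. Let $t_j$ be the point of $\bigcap_pK_{\omega_p(j)}$. Property (a) is immediate.

If $0<|j-k|<8^p$, then $\omega_p(j)\ne\omega_p(k)$ and $j_p-k_p\in\{0,\pm1\}$ modulo $8$. By \eqref{labels}, the cells $\omega_{p+1}(j)$ and $\omega_{p+1}(k)$ are not adjacent. Choose $p$ with $\#J\le8^p<8\#J$. To each $k\in J\setminus\{j\}$ assign the neighbor of $\omega_{p+1}(k)$ on the side of $\omega_{p+1}(j)$. These cells are distinct, and $|Q-t_j|\le|t_k-t_j|$ on the cell assigned to $k$. Therefore
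\[
\sum_{k\in J\setminus\{j\}}\log\frac1{|t_k-t_j|}\le8^{p+1}\int\log\frac1{|t-t_j|}d\nu(t)\le C\#J,
\]
which gives (b).

For (c), let $f_\omega$ be the mean of $Q^m$ on $\omega$, and put $g_p(j)=f_{\omega_{p+1}(j)}-f_{\omega_p(j)}$. Then $t_j^m-\int t^md\nu=\sum_pg_p(j)$. The sequence $g_p$ has period $8^{p+1}$ and sum zero over a period. Suppose the labels of levels below $p$ have been chosen. Label the even-numbered cells of level $p$ independently and uniformly. Then label each odd-numbered cell uniformly among the values allowed by \eqref{labels}; there are at least two. By symmetry, each label is uniformly distributed. Labels of cells with the same number modulo $4$ are independent.

For $k\le8^{p+1}$, the contribution of $\omega$ to $\sum_{j<k}g_p(j)$ depends only on $c(\omega)$, has mean zero, and is at most $8m\diam K_\omega$ in modulus. Since $\sum(\diam K_\omega)^2\le2^{-p}$, Hoeffding's inequality gives
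\[
\mathbb P\Big(\Big|\sum_{j<k}g_p(j)\Big|>C_1m^22^{-p/4}\Big)\le8\exp(-cC_1^2m^22^{p/2}).
\]
For a large absolute $C_1$, the sum of these probabilities over $k$ and $m$ is less than $1$. Fix labels which avoid all these events. Summing over the levels from $p$ on gives (c).
\end{proof}

The next lemma selects a local length scale. Its definition is modeled on a function used by Biane \cite{Bi}, and its role is similar to that of Nazarov's majorant in \cite{MNH}.

\begin{lemma}\label{lemscale}
For $0<\epsilon\le1$ there is a positive $\epsilon$-Lipschitz function $r$ on $\T$ such that $\int r\le C\epsilon^{-2}\sigma(\T)$ and, for all $t$,
\begin{equation}\label{scale}
\int\frac{d\sigma(s)}{(r(t)+|s-t|)^2}\le\epsilon,\qquad\int\frac{r(s)\,ds}{(r(t)+|s-t|)^2}\le C,\qquad\int\frac{r(s)^2\,ds}{(r(t)+|s-t|)^2}\le Cr(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be a small absolute constant. Put $r_0=0$ and
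\[
r_{k+1}(t)=\sup\Big\{y>0:\int\frac{\epsilon^{-3}d\sigma(s)+\eta r_k(s)\,ds+\eta y^{-1}r_k(s)^2\,ds}{(y+|s-t|)^2}>1\Big\},
\]
with $\sup\emptyset=0$. These functions are $1$-Lipschitz and increase with $k$. Apply Lemma~\ref{lemarea} to three periods of the measures. It shows that the pairs $(t,y)$ for which the first two terms contribute more than $1/2$ have area at most $C(\epsilon^{-3}\sigma(\T)+\eta\int r_k)$. If the third term contributes more than $1/2$, then
\[
y\le\frac{r_k(t)}4\qquad\text{or}\qquad y\le32\eta\int\frac{r_k(s)^2\,ds}{(r_k(s)+|s-t|)^2}.
\]
These pairs have area at most $(\frac14+64\eta)\int r_k$. Thus $\int r_{k+1}\le C\epsilon^{-3}\sigma(\T)+\frac12\int r_k$.

The limit $r_\infty$ is $1$-Lipschitz, with integral at most $C\epsilon^{-3}\sigma(\T)$. It is positive because $r_2$ is. By monotone convergence, the defining integral formed with $r_\infty$ is at most $1$ at $y=r_\infty(t)$. Take $r=\epsilon r_\infty$. The first bound in \eqref{scale} follows at once. The others follow by splitting the integrals at $|s-t|=r_\infty(t)$.
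\end{proof}

The number $\epsilon$ will be fixed as a small absolute constant in Lemma~\ref{lemglobal}. Until then, it is important that constants do not depend on it. We take $\epsilon_0$ small in terms of $\epsilon$, so that $\max r\le C(\int r)^{1/2}\le1/100$. We will often use that $r(s)+|s-t|\asymp r(t)+|s-t|$. If $D$ is a disk, $aD$ denotes the concentric disk with $a$ times the radius.

\begin{lemma}\label{lemclusters}
There is an absolute constant $A\ge1$ such that, for all small $\epsilon$, the following objects exist: a partition of $\T$ into consecutive arcs $I_1,\dots,I_\sn$, powers of two $N_n$, disks $D_n=\{|z-e^{ic_n}|<N_n\}$ with $c_n\in I_n$, and probability measures $\nu_n$ and points $\zeta_{n,j}$, $j\ge0$, on $e^{i\sF}\cap\frac1{100}\overline{D_n}$. With a number $\beta>0$ and the notation
\[
u_n(z)=\int\log|z-\zeta|\,d\nu_n(\zeta),\qquad L=\beta-\tfrac12\log|z|+\sum_nN_nu_n,\qquad H_n=\frac L{N_n}-u_n,
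\]
they have these properties.
\begin{enumerate}[(a)]
\item $\tau_n:=N_1+\dots+N_n\in N_n\Z$, $\tau_\sn=1$, and $\beta+\sum N_n^2\le C\int r$.
\item $cr\le N_n\le r/1000$ on $I_n$, and $|I_n|\le8N_n$. The point $c_n$ is at distance at least $2.5N_n$ from the endpoints of $I_n$. For adjacent arcs, $N_m\le3N_n$.
\item $H_n$ is harmonic on $2D_n$, and $10A\le H_n+\log N_n\le C$ on $\overline{D_n}$.
\item For $p,J$ as in Lemma~\ref{lemseq},
\begin{align}
|\zeta_{n,j}-\zeta_{n,k}|&\le2^{-p}N_n&&\text{if }8^p\mid j-k,\label{close}\\
\prod_{k\in J\setminus\{j\}}|\zeta_{n,j}-\zeta_{n,k}|&\ge(e^{-A}N_n)^{\#J-1}&&\text{if }j\in J,\label{distal}\\
\Big|\sum_{j\in J}\big(\log|z-\zeta_{n,j}|-u_n(z)\big)\Big|&\le C2^{-p/4}&&\text{if }8^p\mid\#J,\ z\notin\tfrac12D_n.\label{remainder}
\end{align}
In particular, $|\zeta_{n,j}-\zeta_{n,k}|\ge e^{-A|j-k|}N_n$ for $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
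We first construct a smooth density of states. Let
\[
v(z)=c_0\Re\int r(s)\frac{e^{is}+(1-r(s))z}{e^{is}-(1-r(s))z}\,ds,\qquad\beta=v(0)=c_0\int r .
\]
By \eqref{scale}, a small absolute $c_0$ gives $|\nabla v|\le1/10$ on $\overline\D$, and $v(e^{it})\asymp r(t)$. Define the probability measure $d\mathcal N=\frac1{2\pi}(1-2\partial_{|z|}v(e^{it}))\,dt$. Comparing jumps of normal derivatives shows that
\[
L_0(z):=\beta-\tfrac12\log|z|+\int\log|z-e^{it}|\,d\mathcal N(t)
\]
equals $v-\frac12\log|z|$ in $\D$. It is invariant under $z\mapsto1/\bar z$.

Cut $\T$ at a minimum point of $v(e^{it})$, and identify it with $[0,1]$ by the distribution function of $\mathcal N$. Let $\Gamma$ be a large constant. Take the maximal dyadic intervals whose length is at most $\Gamma^{-1}$ times the minimum of $v$ on them. Let $I_n$ be the corresponding arcs, and let $N_n=\mathcal N(I_n)$. Maximality gives $\Gamma N_n\le v\le3\Gamma N_n$ on $I_n$. This yields (a) and the statements of (b) which do not involve $c_n$. It also gives $N_\sn\le3N_n$ for all $n$.

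The barycenter $\bar t_n$ of $\mathcal N|_{I_n}$ is at distance at least $2.6N_n$ from the endpoints. We choose the clusters from left to right, keeping track of the accumulated error $\xi_n$ in the first moment. Put $\xi_0=0$ and $c_n=\bar t_n-\xi_{n-1}/N_n$, and let $J_n$ be the arc of length $N_n/50$ centered at $c_n$. By \eqref{scale}, $\sigma(J_n)\le4\epsilon r(c_n)^2\le|J_n|^2/16$ if $\epsilon\le c\Gamma^{-2}$. So \eqref{thick} allows us to apply Lemma~\ref{lemseq} to a rescaled copy of $\sF\cap J_n$. This defines $\nu_n$ and $\zeta_{n,j}$. Viewing $\nu_n$ as a measure on $J_n$, set
\[
\xi_n=\xi_{n-1}+N_n\Big(\int t\,d\nu_n-\bar t_n\Big).
\]
Inductively, $|\xi_n|\le N_n^2/100$ and $|c_n-\bar t_n|\le N_n/10$, which completes (b). Lemma~\ref{lemseq} gives (d), with $A$ independent of $\Gamma$. To obtain \eqref{remainder}, expand $\log|z-e^{it}|$ in the rescaled variable; its $m$-th Taylor coefficient is $O(4^{-m})$ for $m\ge1$.

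It remains to prove (c). In the following estimates, constants do not depend on $\Gamma$. Fix $z\in\overline{D_n}$, put $f(t)=\log|z-e^{it}|$, and write $I_m=[e_{m-1},e_m]$. For $m\ne n$, Taylor's formula gives
\[
\int f\,d(N_m\nu_m-\mathcal N|_{I_m})=\xi_mf'(e_m)-\xi_{m-1}f'(e_{m-1})+O\Big(\int_{I_m}\frac{\Gamma^{-2}r(t)^2\,dt}{(N_n+|t-c_n|)^2}\Big).
\]
Sum over $m\ne n$. The first two terms telescope, leaving contributions at $e_{n-1},e_n,e_\sn$, each of which is $O(N_n)$. The errors also sum to $O(N_n)$: use $r(t)\le2r(c_n)$ for $|t-c_n|\le r(c_n)$, and \eqref{scale} elsewhere. Moreover, $\int_{I_n}f\,d\mathcal N=N_n\log N_n+O(N_n)$ and $L_0(z)=v(e^{ic_n})+O(N_n)$. Hence
\[
H_n(z)+\log N_n=v(e^{ic_n})/N_n+O(1)\in[\Gamma-C,\,3\Gamma+C].
\]
Fixing a sufficiently large absolute $\Gamma$ completes the proof.
\end{proof}

\section{Orthogonal polynomials}\label{secop}

Let $\sK$ be a large integer; no estimate will depend on it. Call $q\in\R^\sn$ \emph{admissible} if $d=\sum q_n$ is an integer and $M+1\le q_n\le\sK-M-1$ for all $n$. Here $M$ is an absolute constant, chosen in Lemma~\ref{lemglobal}. Define
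\[
U_q=d\beta+\sum_nq_nu_n,\qquad V_n=U_q-\frac d2\log|z|-\frac{q_n}{N_n}L,\qquad P_{n,k}(z)=\prod_{0\le j<k}(z-\zeta_{n,j}).
\]
The function $V_n$ is harmonic on $2D_n$. It is \emph{symmetric}, meaning invariant under $z\mapsto1/\bar z$, and so are $L$ and $u_n-\frac12\log|z|$. Our measures are
\[
\mu_q=\sum_{n=1}^\sn\sum_{j=0}^\sK w_{n,j}\delta_{\zeta_{n,j}},\qquad w_{n,j}=N_n\,\frac{e^{-2V_n-2jH_n}}{|P_{n,j}|^2}(\zeta_{n,j}).
\]
Let $N=(N_1,\dots,N_\sn)$. Replacing $q$ by $q+N$ increases $d$ by one and does not change any $V_n$. Therefore
\begin{equation}\label{flow}
\mu_{q+N}=\mu_q .
\end{equation}

To $q$ we attach the polynomials of degree $d$ for $\mu_q$ and a matrix $Y$ of Fokas--Its--Kitaev type \cite{FIK}, with columns
\[
Y_1=\binom{\phi_d}{\phi_d^*},\qquad Y_2(z)=\int\frac{Y_1(\zeta)\zeta^{1-d}}{z-\zeta}\,d\mu_q(\zeta).
\]
Write $x^{\sigma_3}=\diag(x,1/x)$, $\kappa=\kappa_d$, and $\alpha=\alpha_{d-1}$. Orthogonality gives
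\begin{equation}\label{Yends}
\lim_{z\to\infty}Y(z)z^{-d\sigma_3}=\begin{pmatrix}\kappa&0\\-\alpha\kappa&1/\kappa\end{pmatrix},\qquad Y(0)=\begin{pmatrix}-\bar\alpha\kappa&-1/\kappa\\ \kappa&0\end{pmatrix}.
\end{equation}
The determinant of $Y$ has no poles, so it equals $1$. Passing from $q$ to $q+N$ replaces $Y$ by
\begin{equation}\label{Ystep}
A(\alpha_d,z)\,Y\diag(1,1/z).
\end{equation}
Let $\hat\mu=|\phi_d|^2\mu_q$, a probability measure, and $R(z)=\int\frac{\zeta+z}{\zeta-z}d\hat\mu(\zeta)$. By orthogonality, $Y_{21}Y_{12}=\int\frac\zeta{z-\zeta}d\hat\mu$. Hence $R=-Y_{11}Y_{22}-Y_{21}Y_{12}$, and
\begin{equation}\label{RW}
|R|\le\|Y_1\|\|Y_2\|\le W:=\max\big(e^{-2U_q}\|Y_1\|^2,\ e^{2U_q}\|Y_2\|^2\big).
\end{equation}
The function $\log W$ is subharmonic on a neighborhood of $\Omega=(\C\cup\{\infty\})\setminus\bigcup_n\frac12D_n$.

Near one cluster, we move some of the poles to the first column, a standard device for discrete weights \cite{BKMM}. Fix $n$, write $\zeta_j=\zeta_{n,j}$ and $w_j=w_{n,j}$, and put $k=\lfloor q_n\rfloor$. Let $\cE$ be analytic on $2D_n$ with
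\[
|\cE|=|z|^{(d-1)/2}\,|P_{n,k}|\,e^{V_n+kH_n}.
\]
The function $z^{1-d}\cE^2$ has symmetric modulus and only double zeros, so we can normalize it to be nonnegative on the circle. We have
\begin{equation}\label{EU}
\log|\cE|-U_q=(\log|P_{n,k}|-ku_n)+(k-q_n)(u_n+H_n)-\tfrac12\log|z| .
\end{equation}
By Lemma~\ref{lemclusters}, this is $O(1)$ on $\overline{D_n}\setminus\frac12D_n$. On this annulus, the matrix $F=Y\cE^{-\sigma_3}$ therefore obeys $\|F\|^2\asymp W$.

The column $F_1$ has poles only at $\zeta_j$ with $j<k$, and $F_2$ only at $\zeta_j$ with $j\ge k$. Let $y_j$ be the value at $\zeta_j$ of the column which is regular there. The other column has residue $g_jy_j$, where $g_j=w_j\zeta_j^{1-d}\cE(\zeta_j)^2$ for $j\ge k$ and $g_j=(w_j\zeta_j^{1-d}\cE'(\zeta_j)^2)^{-1}$ for $j<k$. Explicitly,
\begin{equation}\label{gj}
g_j=\begin{cases}N_ne^{-2(j-k)H_n(\zeta_j)}\prod_{k\le m<j}|\zeta_j-\zeta_m|^{-2},&j\ge k,\\[2pt]
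-\zeta_j^2N_n^{-1}e^{-2(k-j)H_n(\zeta_j)}\prod_{j<m<k}|\zeta_j-\zeta_m|^{-2},&j<k.\end{cases}
\end{equation}
These formulas and Lemma~\ref{lemclusters} give
\begin{equation}\label{gbounds}
N_ne^{-C|j-k|}\le|g_j|\le N_ne^{-18A|j-k|},\qquad|g_j|\|y_j\|^2=2\hat\mu(\{\zeta_j\}).
\end{equation}

\begin{lemma}\label{lemlocal}
With $C$ independent of $M$,
\[
\max_{\partial(\frac12D_n)}W\le C_M\frac{\hat\mu(D_n)}{N_n}+C\Big(\frac49\Big)^M\max_{\partial D_n}W .
\]
\end{lemma}

\begin{proof}
Put $x^2=2\hat\mu(D_n)/N_n$. By \eqref{gbounds}, $\|g_jy_j\|\le N_ne^{-9A|j-k|}x$ and $\|y_j\|\le e^{C|j-k|}x$. Write $F_1=f+\sum_{j<k}g_jy_j/(z-\zeta_j)$, with $f$ analytic in $2D_n$. The sum is $O(x)$ outside $\frac12D_n$. By the separation in Lemma~\ref{lemclusters}(d), it is at most $C_Mx$ at $\zeta_k,\dots,\zeta_{k+M-1}$, and so is $f$. These $M$ points lie in $\frac1{100}\overline{D_n}$ and are $e^{-AM}N_n$-separated. Subtract the Lagrange interpolant of $f$ at them, divide by the monic polynomial which vanishes at them, and apply the maximum principle. This gives
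\[
\max_{\frac12\overline{D_n}}\|f\|\le C_Mx+(2/3)^M\max_{\partial D_n}\|f\| .
\]
The same argument applies to $F_2$, with the points $\zeta_{k-M},\dots,\zeta_{k-1}$.
\end{proof}

Let $k_y(t)=y/(y+|t|)^2$. For a positive function or measure $f$ on $\T$, put $\cK f(t)=(k_{r(t)}*f)(t)$. We regard $\hat\mu$ as a measure on $\T$. We will need the inequality
\begin{equation}\label{compose}
(k_y*\cK f)(t)\le C(k_y*f)(t),\qquad y\ge r(t).
\end{equation}
It suffices to check this for a point mass at $a$. Put $\delta=y+|t-a|$ and consider $\int k_y(t-s)k_{r(s)}(s-a)ds$. Where $y+|t-s|\ge\delta/2$, the first factor is at most $4y/\delta^2$. Elsewhere $|s-a|\ge\delta/2$, so the second factor is at most $4r(s)/\delta^2$. By the second bound in \eqref{scale}, both parts are $O(y/\delta^2)$, as required.

\begin{lemma}\label{lemglobal}
The absolute constants $M$, $\epsilon$, and $\gamma>0$ can be chosen so that the following holds for all admissible $q$, with $m_n=N_n\cK\hat\mu(c_n)$.
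\begin{enumerate}[(a)]
\item $\kappa_de^{-d\beta}\asymp1$.
\item $N_nW\le Cm_n$ on $\Omega\cap100D_n$.
\item If $z=e^{it-y}$ and $r(t)\le y\le1$, then
\[
W(z)\asymp\|Y_1(z)\|\|Y_2(z)\|\asymp\Re R(z),\qquad\sum_{n:\,|c_n-t|\le y}m_n\le CyW(z).
\]
\item $m_n\le Cy(N_n/y)^\gamma\,W(e^{ic_n-y})$ for $2r(c_n)\le y\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the step function whose value on $I_n$ is the maximum of $W$ on $B_n=\partial(\frac12D_n)\cup(e^{iI_n}\cap\Omega)$. On either side of the circle, the harmonic measure of $e^{iI_n}$ is at least $c$ on $B_n$, apart from the two endpoints. The maximum principle therefore bounds $W$ on $\Omega$ by a multiple of the Poisson integral of $G$. Since $|I_n|\asymp r$ on $I_n$, this gives
\begin{equation}\label{WG}
W(z)\le C(k_{y+r(t)}*G)(t),\qquad z=e^{it\pm y}\in\Omega,\quad0\le y\le1.
\end{equation}
In particular, $W\le C\cK G(c_n)$ on $\Omega\cap100D_n$.

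In $\Omega\cap20D_n$, the harmonic measure of $\partial(\frac12D_n)$ is at least $c$ on $B_n$, by Lemma~\ref{lemclusters}(b) and Harnack's inequality. Apply the two constants theorem to $\log W$, and use Lemma~\ref{lemlocal}. On $I_n$, we obtain
\[
G\le C\big(C_M\cK\hat\mu+(4/9)^M\cK G\big)^c(\cK G)^{1-c}.
\]
For any $\eta>0$, a large $M$ thus gives $G\le\eta\cK G+C_\eta\cK\hat\mu$ on $\T$. Convolve with $k_y$ and use \eqref{compose}. For a small absolute $\eta$, the first term can be absorbed, so $(k_y*G)(t)\le C(k_y*\hat\mu)(t)$ for $y\ge r(t)$. This fixes $M$, and shows that \eqref{WG} holds with $\hat\mu$ in place of $G$.

Statement (b) follows. Statement (c) follows by \eqref{RW}, \eqref{compose}, and $\Re R(e^{it-y})\asymp(k_y*\hat\mu)(t)$. Also $W\le C$ on $|z|=1/e$, so $W(0)\le C$. By \eqref{Yends} and $U_q(0)=d\beta$, this implies (a).

By (c) and \eqref{RW}, $|R|\le C\Re R$ at all points $e^{it-y}$ with $y\ge r(t)$; for $y\ge1$ this holds because $R(0)=1$. These values therefore lie in a sector of opening $\vartheta_0<\pi$, and $\vartheta_0$ does not depend on $\epsilon$. Fix $\epsilon$ so small that $\vartheta_1=\pi-2\arctan\epsilon>\vartheta_0$. The region $y\ge r(t)$ contains the sector $y>r(c_n)+\epsilon|t-c_n|$, of opening $\vartheta_1$. The Schwarz--Pick lemma between the two sectors gives
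\[
|R(e^{ic_n-2r(c_n)})|\le(y/r(c_n))^{\vartheta_0/\vartheta_1}|R(e^{ic_n-y})|,\qquad y\ge2r(c_n).
\]
This is (d) with $\gamma=1-\vartheta_0/\vartheta_1$.
\end{proof}

\section{Comparison of two measures}\label{seccompare}

Now that $\epsilon$ is fixed, Lemmas~\ref{lemscale} and \ref{lemclusters} give
\begin{equation}\label{small}
\ell^2\Big(\beta+\sum_nN_n^2+\max r^2\Big)\le C\epsilon_0 .
\end{equation}
Write $\ell N_n=2^{-s_n}$. The integers $s_n$ are large if $\epsilon_0$ is small. From now on, admissibility of $q$ includes that of $q+jN$ for $0\le j\le\ell$, and we refer to $j$ as time. Put
\[
a_j=\alpha_{d+j-1}(\mu_q),\qquad X(q)=\Big(\ell\sum_{j=1}^\ell|a_j|^2\Big)^{1/2},\qquad Z(q)=\min(X(q),1).
\]
Note that $\sum_{j=1}^\ell|a_j|\le X(q)$.

\begin{lemma}\label{lemunit}
If $X(q)\le2$, then $W\le C$ on $|z|=e^{-1/\ell}$ at all times $0\le j\le\ell$.
\end{lemma}

\begin{proof}
Here $|a_j|\le1/2$. By \eqref{szego}, the functions $b_j=\phi_{d+j}/\phi_{d+j}^*$ obey
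\[
1-|b_j|\ge\frac{1-|a_j|}{1+|a_j|}(1-|zb_{j-1}|).
\]
Hence $1-|b_\ell|\ge c(1-|z|^\ell)\ge c$. By Khrushchev's formula \cite[Theorem 9.2.4]{Si}, at time $\ell$ we have $R=(1+zb_\ell f)/(1-zb_\ell f)$ with $|f|\le1$. So $|R|\le C$, and $W\le C$ at time $\ell$ by Lemma~\ref{lemglobal}(c). By \eqref{Ystep}, the product $\|Y_1\|\|Y_2\|$ changes by a bounded factor over these times. Lemma~\ref{lemglobal}(c) now gives the claim.
\end{proof}

Let $q,q'$ be admissible and equal outside the coordinates $n,n+1$. In this section, primes denote objects attached to $q'$. Let $\Sigma$ be the short arc of $\partial\D$ spanned by the clusters where $q$ and $q'$ differ. Since $d-d'\in\Z$, there is an analytic function $\Delta$ on $\C\setminus\Sigma$ with $\log|\Delta|=U_q-U_{q'}$. By symmetry, we can normalize it so that $\Delta^2z^{d'-d}>0$ on $\partial\D\setminus\Sigma$. At a mass point $\zeta\notin\Sigma$, the weights obey $w'=w|\Delta|^2$, and so $w'\zeta^{1-d'}\Delta^{-2}=w\zeta^{1-d}$. Thus $Y'\Delta^{\sigma_3}$ and $Y$ satisfy the same residue condition at $\zeta$, and
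\[
\cD=Y'\Delta^{\sigma_3}Y^{-1}
\]
is analytic off $\Sigma$, including at $\infty$.

Surround $\Sigma$ by a contour $\mathcal C\subset\Omega\cap100D_n$ of length $O(N_n)$. Since $\|\cD\|^2\le CWW'$, Lemma~\ref{lemglobal}(b) gives
\begin{equation}\label{Jbound}
\int_{\mathcal C}\|\cD\|\,|d\zeta|\le C\delta,\qquad\delta:=(m_nm_n')^{1/2}.
\end{equation}
Put
\[
\cJ=\cD(\infty)-\cD(0)=\frac1{2\pi i}\oint_{\mathcal C}\cD(\zeta)\frac{d\zeta}\zeta .
\]
Let $\Delta_\infty=\lim_{z\to\infty}\Delta z^{d'-d}=e^{i\vartheta}|\Delta_\infty|$ and $\eta=\Delta_\infty\kappa'/\kappa$. By \eqref{Yends},
\[
\cD(\infty)=\begin{pmatrix}\eta&0\\ \alpha/\eta-\eta\alpha'&1/\eta\end{pmatrix}.
\]
Also $\cD(0)$ is upper triangular, and $|\cD_{11}(0)|=1/|\eta|$ because $|\Delta(0)|=|\Delta_\infty|$. Hence $\big||\eta|-1/|\eta|\big|\le\|\cJ\|$, and
\begin{equation}\label{alphadiff}
e^{-i\vartheta}\alpha-e^{i\vartheta}\alpha'=\cJ_{21}+O\big(\|\cJ\|(|\alpha|+|\alpha'|)\big).
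\end{equation}
All of this applies at every time $j$, with the same $\Delta$ and $\vartheta$. We then write $\cD_j,\cJ_j,\delta_j$. By \eqref{Ystep},
\begin{equation}\label{Dstep}
\cD_j=A(a_j',z)\,\cD_{j-1}\,A(a_j,z)^{-1}.
\end{equation}

\begin{lemma}\label{lemcompare}
If $\epsilon_0$ is small and $X(q')\le1$, then $X(q)\le2$, and $m_n,m_n'\le C\ell^{-1}2^{-\gamma s_n}$ at all times $0\le j\le\ell$.
\end{lemma}

\begin{proof}
Fix a time, and evaluate $W,W'$ at $z_*=e^{ic_n-1/\ell}$. By Lemma~\ref{lemunit}, $W'\le C$. By Lemma~\ref{lemglobal}(d), $\ell\delta\le C2^{-\gamma s_n}\sqrt W$. The point $z_*$ lies outside $\mathcal C$, at distance at least $c/\ell$ from it, and $\|\cD(\infty)\|\le C(1+\delta)$. Cauchy's formula and \eqref{Jbound} give
\[
\sqrt W\le C\|\cD(z_*)\|\sqrt{W'}\le C(1+\ell\delta)\le C+C2^{-\gamma s_n}\sqrt W .
\]
Since $s_n$ is large, $W\le C$. Lemma~\ref{lemglobal}(d) now bounds $m_n$ and $m_n'$. By \eqref{alphadiff}, $\big||a_j|-|a_j'|\big|\le C\ell^{-1}2^{-\gamma s_n}$, so $X(q)\le1+C2^{-\gamma s_n}\le2$.
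\end{proof}

Changes at distant clusters affect different frequencies of the sequence $(a_j)$. This leads to the following bound on a sum of squares.

\begin{lemma}\label{lemsquares}
Let $q$ be admissible. For each $n$, let $q^{(n)}$ be admissible and equal to $q$ outside the coordinates $n,n+1$. Then for every $s$,
\[
\sum_{n:\,s_n=s}\big(Z(q)-Z(q^{(n)})\big)_+^2\le C2^{-\gamma s}.
\]
\end{lemma}

\begin{proof}
Consider a nonzero term, and write $q'=q^{(n)}$. Then $X(q')<1$ and $0<X(q)\le2$. Let $(e_j)_{j=1}^\ell$ be the unit vector in the direction of $(a_j)$; it does not depend on $n$. By the Carleson--Hunt theorem \cite{Hu}, the function
\[
e^*(t)=\max_{k\le\ell}\Big|\sum_{j\le k}e_je^{ijt}\Big|
\]
has $L^2(\T)$ norm at most $C$.

Fix $t$ with $|t-c_n|\le1/\ell$, and $\zeta\in\mathcal C$. Write $A(a_j,\zeta)\cdots A(a_1,\zeta)=\diag(e^{ijt},1)T_j$, and define $T_j'$ in the same way. Then $T_jT_{j-1}^{-1}=I+O(|a_j|+1/\ell)$. So $T_j$, $T_j'$, and their inverses are bounded and have total variation $O(1)$ for $0\le j\le\ell$. By \eqref{Dstep},
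\[
(\cD_j)_{21}=e^{-ijt}(T_j'\cD_0T_j^{-1})_{21},\qquad\|\cD_j\|\le C\|\cD_0\|\quad\text{on }\mathcal C .
\]
Summation by parts and \eqref{Jbound} give $|\sum_j\bar e_j(\cJ_j)_{21}|\le C\delta_0e^*(t)$. By \eqref{alphadiff},
\[
X(q)-X(q')\le\sqrt\ell\,\Big|\sum_j\bar e_j(e^{-i\vartheta}a_j-e^{i\vartheta}a_j')\Big|\le C\sqrt\ell\,\delta_0\,(e^*(t)+1).
\]
By Lemma~\ref{lemcompare}, $\ell\delta_0^2\le C2^{-\gamma s}m_n$, with $m_n$ taken at time $0$. Square the last inequality, average over $t$, and sum over $n$. The result is at most
\[
C2^{-\gamma s}\int_\T(e^*(t)+1)^2\;\ell\!\!\sum_{n:\,|c_n-t|\le1/\ell}\!\!m_n\;dt .
\]
The inner sum is $O(1/\ell)$ by Lemmas~\ref{lemglobal}(c) and \ref{lemunit}.
\end{proof}

Finally, $Z$ is nearly periodic in each coordinate.

\begin{lemma}\label{lemperiodic}
Let admissible $q,q'$ differ only in the coordinate $n$, by a multiple of $8^p$. Assume that $q_n,q_n'\in[p+2,\sK-p-2]$. Then $|Z(q)-Z(q')|\le Ce^{-p/10}$.
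\end{lemma}

\begin{proof}
We may assume that $p$ is large and $X(q')\le1$. By \eqref{alphadiff} and Lemma~\ref{lemcompare}, it suffices to prove $\|\cJ\|\le Ce^{-p/10}\delta$ at each time. Fix a time and take $\mathcal C=\partial D_n$.

We construct a rational matrix $\Pi$ with $\Pi(\infty)=I$ and with the same residue conditions in $D_n$ as $F$. Say that two indices are opposite if exactly one of them is less than $k$. Let $e^{2A|m-k|}x_m$ be the value at $\zeta_m$ of the column of $\Pi$ which is regular there. The residue conditions become the linear system
\[
x_m=e^{-2A|m-k|}\mathbf e_m+\sum_{j\text{ opposite to }m}\mathcal M_{mj}x_j,\qquad\mathcal M_{mj}=\frac{g_j\,e^{2A(|j-k|-|m-k|)}}{\zeta_m-\zeta_j},
\]
where $\mathbf e_m=(1,0)^t$ for $m\ge k$ and $\mathbf e_m=(0,1)^t$ otherwise. By \eqref{gbounds} and the separation of the points,
\[
|\mathcal M_{mj}|\le e^{-A|m-k|-15A|j-k|}.
\]
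Since $m,j$ are not both equal to $k$, the norm of $\mathcal M$ on bounded sequences is at most $1/2$. Thus $\Pi$ exists and is bounded on $\partial D_n$. Its determinant is $1$ by Liouville's theorem, and $B=F\Pi^{-1}$ is analytic in $2D_n$. Define $\Pi'$ and $B'$ in the same way.

Compare the two systems after shifting their indices by $k$ and $k'$; note that $8^p$ divides $k'-k$. For indices within $p/(10A)$ of $k$, the distances between the points are at least $e^{-p/5}N_n$. By \eqref{close}, they change by a factor $1+O(2^{-p/2})$. Also $|\nabla H_n|\le C/N_n$ on $\frac12D_n$. By \eqref{gj}, the corresponding $g_j$ and $\mathcal M_{mj}$ change by a factor $1+O(p2^{-p/2})$. The remaining entries form an operator of norm $O(e^{-p/10})$. It follows that $\|\Pi'-\Pi\|\le Ce^{-p/10}$ on $\partial D_n$.

Now $\cD=F'\Xi^{\sigma_3}F^{-1}$ with $\Xi=\Delta\cE'/\cE$. By \eqref{EU} and \eqref{remainder}, $\log|\Xi|=O(2^{-p/4})$ on $2D_n\setminus\frac12D_n$. Our normalizations make $\Xi^2$ positive on the unit circle. Hence $\Xi=\pm1+O(2^{-p/4})$ on $\partial D_n$, with a fixed sign. On this contour,
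\[
\cD=B'\,\Pi'\Xi^{\sigma_3}\Pi^{-1}B^{-1}=\pm B'B^{-1}+O\big(e^{-p/10}\sqrt{WW'}\big).
\]
The first term is analytic in $2D_n$ and does not contribute to $\cJ$. The second contributes $O(e^{-p/10}\delta)$ by Lemma~\ref{lemglobal}(b).
\end{proof}

\section{Random shifts}\label{secrandom}

We use the following concentration inequality \cite[Theorem 6.7]{BLM}. If $f$ is a function of finitely many independent random variables $x_n$, and $\sum_n(f-\inf_{x_n}f)^2\le v$ everywhere, then
\begin{equation}\label{concentration}
\mathbb P(f-\mathbb Ef>t)\le e^{-t^2/(2v)},\qquad t>0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propcircle}]
For $x\in\Z^\sn$, define
\[
q_n(x)=\ell(x_n\tau_n-x_{n-1}\tau_{n-1}),
\]
where the second term is absent for $n=1$. Then $d=\ell x_\sn$ is an integer. With $\mathbf1=(1,\dots,1)$, we have $q(x+\mathbf1)=q(x)+\ell N$. A change of $x_n$ affects only the coordinates $n,n+1$. Put $T_n=2^{61s_n}$. Since $\ell\tau_n\in2^{-s_n}\Z$, changing $x_n$ by a multiple of $T_n$ changes these coordinates by multiples of $8^{20s_n}$.

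Let $T\ge\ell/\epsilon_0$ be a multiple of all $T_n$. Choose a large multiple $T_*$ of $T$, and then a large $\sK$. We can arrange that, for $x$ in the box $\mathcal B=[T_*,T_*+2T]^\sn$, all coordinates $q_n(x)$ are as far from $0$ and $\sK$ as admissibility and Lemma~\ref{lemperiodic} require.

Give the group $\mathcal G=\prod_n\Z/T_n\Z$ its uniform probability measure. Define $Z^*$ on $\mathcal G$ as $Z(q(x))$, using the representatives $x_n\in[T_*,T_*+T_n)$. Apply Lemma~\ref{lemperiodic} with $p=20s_n$, one coordinate at a time. By \eqref{small},
\begin{equation}\label{Zstar}
|Z(q(x))-Z^*(x)|\le C\sum_ne^{-2s_n}\le C\ell^2\sum_nN_n^2\le C\epsilon_0,\qquad x\in\mathcal B\cap\Z^\sn .
\end{equation}

We first bound the mean of $Z^*$. Since $|\alpha_j|^2\le2\log(\kappa_{j+1}/\kappa_j)$, \eqref{flow} and Lemma~\ref{lemglobal}(a) give, for each representative $x$,
\[
\frac1T\sum_{k=0}^{T-1}X(q(x+k\mathbf1))^2\le\frac{2\ell}T\log\frac{\kappa_{d+T\ell}}{\kappa_d}\le2\ell^2\beta+\frac{C\ell}T\le C\epsilon_0 .
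\]
By \eqref{Zstar} and translation invariance on $\mathcal G$, we get $\mathbb EZ^*\le C\sqrt{\epsilon_0}$.

Let $Z_s$ be the conditional expectation of $Z^*$ given the variables $x_n$ with $s_n\le s$, and let $s_*=\min s_n$. By Lemma~\ref{lemsquares} and Jensen's inequality,
\[
\sum_{n:\,s_n=s}\big(Z_s-\min_{x_n}Z_s\big)^2\le C2^{-\gamma s}.
\]
Apply \eqref{concentration} conditionally on the variables with $s_n<s$. It gives
\[
\mathbb P\big(Z_s-Z_{s-1}>2^{-\gamma s/4}\big)\le\exp(-c2^{\gamma s/2}).
\]
The sequence $k\mapsto(Z_s-Z_{s-1})(x+k\mathbf1)$ has period $2^{61s}$. So the probability that it exceeds $2^{-\gamma s/4}$ for some $k\in\Z$ and some $s\ge s_*$ is at most
\[
\sum_{s\ge s_*}2^{61s}\exp(-c2^{\gamma s/2}).
\]
Since $4^{-s_*}\le C\epsilon_0$, this is less than $1$ for small $\epsilon_0$. Hence there is a representative $x$ such that, for $0\le k\le T$,
\[
Z(q(x+k\mathbf1))\le C\epsilon_0+C\sqrt{\epsilon_0}+\sum_{s\ge s_*}2^{-\gamma s/4}.
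\]
The right side is less than $1$ for a sufficiently small absolute $\epsilon_0$. By \eqref{flow}, this is \eqref{blocks} for the measure $\mu_{q(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thminverse}]
By Lemma~\ref{lemSb}, $S_\E\le Cb_\E$. If $S_\E=0$, then $\E=\R$ and $b_\E=0$. So assume $0<S_\E<\infty$. Choose a power of two $a$ such that $S_{a\E}=a^2S_\E\in(\epsilon_0/40,\epsilon_0/10]$.

Let $\ell$ be a large power of $2$, and map $[-\ell,\ell]$ onto $\T$ by $\lambda\mapsto\pi\lambda/\ell$. Let $\sF$ be the image of $a\E\cap[-\ell,\ell]$. For each dyadic $I\subset[-\ell,\ell]$ which is thin for $a\E$, place the mass $(\pi|I|/\ell)^2$ at the image of its center, and call the sum $\sigma$. Then $0<\sigma(\T)\le\epsilon_0\ell^{-2}$. Every arc $J$ with $|J|\le1$ contains the image of a dyadic interval, with that image longer than $|J|/4$. If $\sigma(J)\le|J|^2/16$, this interval is not thin. Thus \eqref{thick} holds.

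Proposition~\ref{propcircle}, Lemma~\ref{lemscaling}, and Proposition~\ref{propenlarge} give $\tilde\varphi$ with $\tn{\tilde\varphi}\le C$ and $\sigma_\ess(\Lambda_{\tilde\varphi})=a\E$. Put $\varphi(x)=a^{-1}\tilde\varphi(x/a)$. Then $\sigma_\ess(\Lambda_\varphi)=\E$, and for every interval $J$,
\[
\frac1{|J|}\int_J|\varphi|^2\le Ca^{-2}\Big(1+\frac a{|J|}\Big)\le CS_\E\Big(1+\frac a{|J|}\Big).
\]
Theorem~\ref{thmdirect} now gives $b_\E\le CS_\E$. Hence $a\asymp b_\E^{-1/2}$, and \eqref{inverse} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The implication (i)$\implies$(ii) is immediate. Theorem~\ref{thmdirect} gives (ii)$\implies$(iii), and Lemma~\ref{lemSb} gives (iii)$\implies$(iv). For (iv)$\implies$(i), take $\varphi=0$ if $\E=\R$, and use Theorem~\ref{thminverse} otherwise.
\end{proof}

\end{document}
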